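\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ln}{{\Lambda_n}}
\newcommand{\eps}{\varepsilon}

\title{\sc Variational principle for Gibbs point processes with infinite range
interaction, and the critical dimension for stable pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the variational principle for stable multibody interactions with an
integrable, possibly infinite, range. Every minimizer of the free excess energy
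is a Gibbs measure, and the converse holds under a one-sided condition on
boundary effects. For pair potentials we determine when this condition can be
dropped. In dimension $d\le3$, the minimizers are exactly the stationary Gibbs
measures with finite intensity for every stable potential with integrable decay;
superstability is not needed. In every dimension $d\ge4$ this is false, even for
a smooth stable potential with compact support. For general finite range
interactions it is false as soon as $d\ge2$.
\end{abstract}

\section{Introduction}

The equilibrium of an infinite system of interacting points can be described in
two ways. The local description prescribes the law of the points in a bounded
window given the points outside; its solutions are the Gibbs measures. The global
description asks for the stationary law $P$ which minimizes the free excess
energy $\I(P)+H(P)$, where $\I(P)$ is the specific entropy and $H(P)$ the mean
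energy. The variational principle states that the two descriptions agree.

On the lattice this goes back to \citet{LR}; see also \citet{Preston}. In the
continuum, \citet{G94,G95} proved it for superstable pair potentials with
integrable decay which diverge non-integrably at the origin, and \citet{DG}
treated Delaunay triangle interactions. The closest result to ours is Theorem~1
of \citet{D16}. It covers general stable energies under three assumptions: the
range is finite, the mean energy exists for every stationary law, and boundary
effects are negligible under every Gibbs measure. The later extensions that we
know concern particular models: the Asakura--Oosawa model with unbounded radii
\citep{JKSZ} and log-gases \citep{CL,BL}. For stable interactions of infinite
range, \citet{DV} proved that Gibbs measures exist. They point out that, without
superstability, their method gives only moments of order one, in place of the
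estimates of \citet{Ruelle}.

In this paper we remove the first two assumptions of \citet{D16} and weaken the
third (Theorem~\ref{thm:general}). We then ask whether the third is needed at
all. For stable pair potentials with integrable decay, the answer depends on the
dimension. If $d\le3$, all stationary Gibbs measures with finite intensity have
exponential moments and the variational principle holds with no further
assumption (Theorem~\ref{thm:pair}). If $d\ge4$, there is a potential with Gibbs
measures of arbitrarily large intensity and specific entropy, which are not
minimizers (Theorem~\ref{thm:counter}).

Theorem~\ref{thm:general} follows the relative entropy strategy of
\citet{Preston}, \citet{G95} and \citet{D16}. The proof of
Theorem~\ref{thm:pair} is an induction on scales, as in \citet{Ruelle} and
\citet{AS}. It uses a random thinning modelled on the IMS localization formula
for Schr\"odinger operators \citep{Simon}, with a radial cut-off adapted to the
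configuration, an idea taken from \citet{BS}. The counterexample uses the mass
shifting argument of \citet{MS}.

Section~2 describes the models and Section~3 states the results. Section~4
applies Theorem~\ref{thm:general} to two classes of interactions. The three
theorems are proved in Sections~5, 6 and~7.

\section{The Gibbs models}

\subsection{State spaces and reference measures}

We write $|x|$ for the maximum norm on $\R^d$; distances and closed balls
$B(x,r)$ refer to this norm. The letters $\La,\Delta$ denote bounded Borel sets
and $|\La|$ is the volume. We put $\Ln=[-n,n)^d$ and call $C_i=i+[0,1)^d$,
$i\in\Z^d$, the unit cubes.

A {\bf configuration} is a locally finite set $\om\subset\R^d$. We write
$\om_\La=\om\cap\La$, $N_\La$ for the number of points in $\La$,
$N_i=N_{C_i}$, and $N$ for the total number of points. The space of
configurations carries the $\sigma$-field generated by the $N_\La$. The
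reference measure $\Pi$ is the Poisson process of intensity one, and $P_\La$ is
the restriction of a law $P$ to $\La$. We denote by $\PP$ the set of translation
invariant laws with finite intensity $\rho(P)=\E_PN_0$. The letter $C$ stands for
constants which may change from line to line.

\subsection{Gibbs point processes models}

An {\bf energy function} is a measurable, translation invariant map $H$ from
finite configurations to $\R\cup\{+\infty\}$. We always assume that it is {\bf
non-degenerate} ($H(\emptyset)=0$, $H(\{0\})<\infty$), {\bf hereditary} (subsets
of a configuration of finite energy have finite energy) and {\bf stable}
($H\ge-AN$ for some $A>0$). For disjoint $\eta,\zeta$ with $H(\zeta)<\infty$, let
$H(\eta|\zeta)=H(\eta\cup\zeta)-H(\zeta)$.

We call $H$ {\bf regular} if there are an integer $R$ and a non-increasing
$\psi:[0,\infty)\to[0,\infty)$ with $\int_{\R^d}\psi(|x|)dx<\infty$ such that
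\begin{equation}\label{reg}
\big|H(\eta|\zeta\cup\xi)-H(\eta|\zeta)\big|\le\Psi(\eta,\xi)
:=\sum_{x\in\eta,\,y\in\xi}\psi(|x-y|)
\end{equation}
for all disjoint finite $\eta,\zeta,\xi$ with $H(\zeta\cup\xi)<\infty$ and
$\mathrm{dist}(\eta,\xi)>R$. It is understood that if one of the two energies is
infinite, so is the other. We set $\bar\psi(r)=\int_{|x|\ge r}\psi(|x|)dx$.

{\bf Finite range} is the case $\psi=0$. A {\bf pairwise} energy
\begin{equation}\label{pair}
H(\om)=zN(\om)+\sum_{\{x,y\}\subset\om}\phi(x-y),
\end{equation}
with $z\in\R$ and $\phi:\R^d\to\R\cup\{+\infty\}$ even, is regular when
$|\phi(x)|\le\psi(|x|)$ for $|x|>R$. Sums of regular energies are regular.

Let $\Omega_\infty$ be the set of $\om$ such that $H(\om_\La)<\infty$ for all
$\La$ and $\sum_{y\in\om}\psi(|y|/2)<\infty$. The second condition holds almost
surely under any $P\in\PP$. For $\om\in\Omega_\infty$ and $\eta\subset\La$,
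\eqref{reg} shows that
\[
H(\eta|\om_{\La^c})=\lim_{n\to\infty}H(\eta|\om_{\Ln\setminus\La})
\]
exists, uniformly over $\eta$ with a bounded number of points. By stability and
\eqref{reg} it is at least $-c(1+N(\eta))$ for some $c=c(\om,\La)$. Inequality
\eqref{reg} extends by passage to the limit. We put
$H_\La(\om)=H(\om_\La|\om_{\La^c})$ and
\[
Z_\La(\om)=\int e^{-H(\eta|\om_{\La^c})}\Pi_\La(d\eta)\in[e^{-|\La|},\infty),
\qquad f_\La=\frac{e^{-H_\La}}{Z_\La}.
\]

\begin{definition}
A law $P\in\PP$ is a {\bf Gibbs measure} if $P(\Omega_\infty)=1$ and, for every
$\La$, the conditional law of $\om_\La$ given $\om_{\La^c}$ has density $f_\La$
with respect to $\Pi_\La$ (the DLR equations). The set of these laws is $\G_H$.
\end{definition}

A regular energy is intensity regular in the sense of \citet{DV}, so
$\G_H\ne\emptyset$ by their Theorem~1.

\section{Variational Principle}

Let $\I(\mu,\nu)$ denote relative entropy. The {\bf specific entropy} of
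$P\in\PP$ is $\I(P)=\lim_n|\Ln|^{-1}\I(P_\Ln,\Pi_\Ln)$. This limit exists.
Moreover, a sequence with bounded specific entropy has a subsequence converging
to some $P\in\PP$, in the sense that the expectations of all local functions
bounded by some $C(1+N_\La)$ converge \citep[Proposition~2.6]{GZ}. We often use
the entropy inequality
\begin{equation}\label{ent}
\E_\mu F\le\I(\mu,\nu)+\ln\E_\nu e^F.
\end{equation}
Given a law $\mu$ on configurations in $\Ln$, tile $\R^d$ by translates of $\Ln$
carrying independent copies of $\mu$, and shift the result by a uniform vector of
$\Ln$. The law $\mu^{\rm st}$ so obtained is stationary, and by convexity
$\I(\mu^{\rm st})\le\I(\mu,\Pi_\Ln)/|\Ln|$.

The {\bf mean energy} and the {\bf pressure} are
\begin{equation}\label{mean}
H(P)=\liminf_{n\to\infty}\frac{\E_PH(\om_\Ln)}{|\Ln|},\qquad
p_H=\lim_{n\to\infty}\frac{\ln Z_n}{|\Ln|},
\end{equation}
where $Z_n=Z_\Ln(\emptyset)$. All our results remain true if $H(P)$ is replaced
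by the corresponding upper limit $H^+(P)$. With $Q_n=Z_n^{-1}e^{-H}\Pi_\Ln$ we
have, for $P\in\PP$,
\begin{equation}\label{rel}
0\le\I(P_\Ln,Q_n)=\I(P_\Ln,\Pi_\Ln)+\E_PH(\om_\Ln)+\ln Z_n.
\end{equation}

\begin{lemma}\label{lem:pressure}
If $H$ is regular, then $p_H$ exists, is finite, and
$\inf_{P\in\PP}(\I(P)+H(P))=-p_H$.
\end{lemma}

\begin{proof}
Let $p^-\le p^+$ be the lower and upper limits of $|\Ln|^{-1}\ln Z_n$. They are
finite since $e^{-|\Ln|}\le Z_n\le e^{(e^A-1)|\Ln|}$. By \eqref{rel},
$\I(P)+H(P)\ge-p^+$ and $\I(P)+H^+(P)\ge-p^-$. It is therefore enough to show
that $\inf_P(\I(P)+H^+(P))\le-p^+$.

For $T\in[0,\infty]$, let $Z_{m,T}$ and $Q_{m,T}$ be defined like $Z_m$ and
$Q_m$, keeping only configurations all of whose subsets have energy at most $T$.
By heredity $Z_{m,T}\uparrow Z_m$ as $T\to\infty$. We have
$\I(Q_{m,T},\Pi_{\La_m})+\E_{Q_{m,T}}H=-\ln Z_{m,T}\le|\La_m|$. Stability and
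\eqref{ent} with $F=(A+1)N$ then give
\begin{equation}\label{number}
\E_{Q_{m,T}}N\le e^{A+1}|\La_m|.
\end{equation}
Fix $\eps>0$, $T<\infty$ and $m$ with $\ell=\lceil\eps m\rceil>R$. Let $\mu$ be
the law on $\La_{m+2\ell}$ of a sample of $Q_{m,T}$ shifted by an independent
uniform vector of $\La_\ell$, and let $P=\mu^{\rm st}$. By \eqref{number}, the
intensity measure of $\mu$ has density at most $e^{A+1}\eps^{-d}$. The contents
of different tiles are independent given the tiling, and are at distance at least
$2\ell$. By \eqref{reg}, $H(\om_\Ln)$ is at most the sum of the energies of the
tiles, intersected with $\Ln$, plus the terms $\Psi$ between tiles. The
$O(n^{d-1})$ tiles cut by the boundary of $\Ln$ have energy at most $T$ each.
Hence
\[
\I(P)+H^+(P)\le\frac{-\ln Z_{m,T}+|\La_{m+2\ell}\setminus\La_m|
+e^{2A+2}\eps^{-d}\bar\psi(\ell)|\La_m|}{|\La_{m+2\ell}|}.
\]
Let $T\to\infty$, then $m\to\infty$ along a sequence realizing $p^+$, then
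$\eps\to0$.
\end{proof}

A {\bf minimizer} is a law $P\in\PP$ with $\I(P)+H(P)=-p_H$. We write
$\partial H_\La(\om)=H_\La(\om)-H(\om_\La)$.

\begin{theorem}\label{thm:general}
Let $H$ be a regular energy function. Then $\I(P)+H(P)\ge-p_H$ on $\PP$, and:
\begin{enumerate}
\item[(i)] Every minimizer is a Gibbs measure.
\item[(ii)] Let $P\in\G_H$. Suppose that the negative part of $\partial H_\Ln$ is
integrable for large $n$ and that
\begin{equation}\label{bdry}
\liminf_{n\to\infty}|\Ln|^{-1}\E_P\,\partial H_\Ln\ge0.
\end{equation}
Then $P$ is a minimizer, and the lower limit defining $H(P)$ is a limit.
\end{enumerate}
\end{theorem}

Theorem~1 of \citet{D16} is the case where $\psi=0$, $H=H^+$ on $\PP$, and the
sequence in \eqref{bdry} tends to zero for all Gibbs measures.

We say that $H$ is {\bf superstable} if $H\ge\sum_i(aN_i^2-AN_i)$ for some
$a,A>0$.

\begin{theorem}\label{thm:pair}
Let $H$ be a stable pairwise energy \eqref{pair} with $|\phi(x)|\le\psi(|x|)$ for
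$|x|>R$.
\begin{enumerate}
\item[(i)] In any dimension, every $P\in\G_H$ with $\E_PN_0^2<\infty$ is a
minimizer.
\item[(ii)] Suppose that $d\le3$, or that $H$ is superstable. Then there is $C$
such that $P(N_0>t)\le Ce^{-t/C}$ for all $P\in\G_H$ and $t\ge0$. Consequently,
for all $P\in\PP$,
\[
\I(P)+H(P)\ge-p_H,\quad\text{with equality if and only if }P\in\G_H.
\]
\end{enumerate}
\end{theorem}

For superstable potentials and tempered Gibbs measures, the moment bound is due
to \citet{Ruelle}; here temperedness is not assumed. The main point is the case
$d\le3$. It includes, for instance, the positive definite potentials
$\phi=\chi*\chi$ with $\chi$ even, smooth, rapidly decreasing and of integral
zero, which are stable but not superstable.

\begin{theorem}\label{thm:counter}
In each of the following cases there is a finite range energy function $H$, with
$0\le H<\infty$, such that $\sup_{P\in\G_H}\rho(P)=\infty$:
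\begin{enumerate}
\item[(i)] $d\ge4$, with $H$ of the form \eqref{pair}, $z=1$ and $\phi$ smooth
with compact support;
\item[(ii)] $d\ge2$, with $H$ not required to be pairwise.
\end{enumerate}
In both cases some Gibbs measures are not minimizers.
\end{theorem}

The last assertion follows from the first. Indeed $-p_H\le1$, whereas \eqref{ent}
gives $\I(P)\ge\rho\ln\rho-\rho+1$ with $\rho=\rho(P)$, and this exceeds $1$ when
$\rho>e$. The failure thus persists for any definition of the mean energy which
is non-negative when $H\ge0$.

Theorems~\ref{thm:pair} and~\ref{thm:counter} show that the variational principle
holds for all stable pair potentials with integrable decay if and only if
$d\le3$. We do not know whether a minimizer always exists for such a potential
when $d\ge4$. Marked models and non-integrable tails, as in \citet{JKSZ} and
\citet{CL}, are outside our setting.

\section{Examples}

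\subsection{Locally integrable energy}

Both technical assumptions of \citet{D16} follow from a local condition on $P$.

\begin{corollary}\label{cor:int}
Let $H$ be regular and $P\in\PP$. Assume that $\E_PH(\om_\Delta)<\infty$ for
every finite union $\Delta$ of unit cubes, and that $\psi=0$ or
$\E_PN_0^2<\infty$. Then $H(P)$ is a finite limit, and $P$ is a minimizer if and
only if $P\in\G_H$.
\end{corollary}

\begin{proof}
For a union $B$ of unit cubes other than $C_i$, put $h_i(B)=H(\om_{C_i}|\om_B)$.
By \eqref{reg}, keeping only the cubes of $B$ within distance $R$ of $C_i$
changes $h_i(B)$ by at most $\Psi(\om_{C_i},\om)$, which is integrable. Finitely
many shapes remain, so $\E_P|h_i(B)|$ is bounded uniformly in $i$ and $B$. Let
$B_i$ be the union of the cubes preceding $C_i$ in lexicographic order. Then
\[
H(\om_\Ln)=\sum_{C_i\subset\Ln}h_i(B_i\cap\Ln),\qquad
H_\Ln(\om)=\sum_{C_i\subset\Ln}h_i(B_i\cup\La_n^c).
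\]
If $C_i$ is at distance $r>R$ from $\La_n^c$, both summands are within
$2\Psi(\om_{C_i},\om_{\La_n^c})$ of $h_i(B_i)$. The mean of this error tends to
$0$ as $r\to\infty$. So both expectations, divided by $|\Ln|$, converge to
$\E_Ph_0(B_0)$. Thus \eqref{bdry} holds and Theorem~\ref{thm:general} applies.
\end{proof}

The planar Quermass interaction considered by \citet{D16} has finite range and
satisfies $|H|\le CN$, so the corollary applies to it for every $P\in\PP$.

\subsection{Locally stable interaction}

The energy is {\bf locally stable} if $H(\eta|\zeta)\ge-AN(\eta)$ for all
$\eta,\zeta$. An example is the sum of an area interaction and a non-negative
pair potential with integrable decay.

\begin{corollary}
If $H$ is regular and locally stable, then in any dimension the set of minimizers
is $\G_H$.
\end{corollary}

\begin{proof}
Let $P\in\G_H$. Since $f_\La\le e^{|\La|+AN_\La}$, all moments of $N_0$ are
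finite. If $\mathrm{dist}(\Delta,\La^c)>R$, local stability and \eqref{reg} give
\[
H(\om_\Delta)-\Psi(\om_\Delta,\om_{\La^c})-AN_\La\le H_\La(\om)
\le|\La|-\ln f_\La(\om).
\]
The negative part of $\ln f_\La$ has mean at most $1/e$, so
$\E_PH(\om_\Delta)<\infty$ and Corollary~\ref{cor:int} applies. The converse is
Theorem~\ref{thm:general}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

The inequality is contained in Lemma~\ref{lem:pressure}. We prove (ii) first. Let
$m=n-\lfloor\sqrt n\rfloor$ with $n$ large. In the integral defining
$Z_\Ln(\om)$, keep only the configurations contained in $\La_m$. By \eqref{reg}
and Jensen's inequality,
\[
\ln Z_\Ln(\om)\ge\ln Z_m-|\Ln\setminus\La_m|
-\int\Psi(\eta,\om_{\La_n^c})\,Q_m(d\eta).
\]
By \eqref{number}, the last integral has $P$-mean at most
$e^{A+1}|\La_m|\rho(P)\bar\psi(n-m)$. Hence
$\E_P\ln Z_\Ln(\om)\ge(p_H-o(1))|\Ln|$. Now
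\[
\ln f_\Ln(\om)+H(\om_\Ln)=-\partial H_\Ln(\om)-\ln Z_\Ln(\om).
\]
The terms on the left have integrable negative parts, and those on the right have
integrable positive parts, so we may take expectations. The DLR equation and the
convexity of relative entropy give $\E_P\ln f_\Ln\ge\I(P_\Ln,\Pi_\Ln)$. With
\eqref{bdry} we obtain $\I(P)+H^+(P)\le-p_H$, which proves (ii).

For (i), let $P$ be a minimizer. By \eqref{rel}, $\I(P_\Ln,Q_n)=o(|\Ln|)$ along a
subsequence. In particular $P(\Omega_\infty)=1$. Fix $\Delta$, a local function
$g$ with $|g|\le1$, and an integer $\kappa$. Take $L>2R$ so large that
$\Delta\subset\La_{L/2}$ and $g$ depends only on $\om_{\La_L}$. Define
$g^{\kappa,L}(\om)=g(\om)$ if $N_\Delta(\om)>\kappa$. Otherwise let
$g^{\kappa,L}(\om)$ be the mean of $g(\eta\cup\om_{\Delta^c})$ under the
probability proportional to
\begin{equation}\label{kernel}
\mathbf 1_{\{N(\eta)\le\kappa\}}\,
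e^{-H(\eta|\om_{\La_L\setminus\Delta})}\,\Pi_\Delta(d\eta).
\end{equation}

Place in $\Ln$ disjoint tiles $c_k+\La_L$, $k=1,\dots,K_n$, with $c_k\in2L\Z^d$
and $K_n\sim|\Ln|/|\La_L|$. Let $Y_k=(g-g^{\kappa,L})(\om-c_k)$. Call $k$ active
if $\eta_k=\om_{c_k+\Delta}$ has at most $\kappa$ points, and let $\zeta$ be
$\om_\Ln$ with the active $\eta_k$ removed. Put
\[
T=\sum_{k=1}^{K_n}\Big(\sum_{y\in\zeta\setminus(c_k+\La_L)}\psi(|y-c_k|/2)
+\kappa\sum_{j\in\Z^d\setminus\{0\}}\psi(L|j|)\Big).
\]
Then $\E_PT\le K_n\eps_L$, where $\eps_L$ does not depend on $n$ and tends to $0$
as $L\to\infty$. Adding the active $\eta_k$ one at a time and using \eqref{reg},
we see that $H(\bigcup\eta_k|\zeta)$ differs from
$\sum H(\eta_k|\zeta_{c_k+\La_L})$ by at most $\kappa T$.

Under $Q_n$, condition on $\zeta$ and on the set of active indices. By the last
estimate, the law of the active $\eta_k$ is at most $e^{2\kappa T}$ times the
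product of the translates of the laws \eqref{kernel}. Under this product the
active $Y_k$ are independent and centred, and the other $Y_k$ vanish. Hoeffding's
lemma gives, for all $t\in\R$,
\[
\E_{Q_n}\exp\Big(t\sum_kY_k-2\kappa T\Big)\le e^{K_nt^2/2}.
\]
Apply \eqref{ent} to $P_\Ln$ and $Q_n$, divide by $K_n$ and let $n\to\infty$
along the subsequence. By stationarity,
\[
t\,\E_P(g-g^{\kappa,L})\le t^2/2+2\kappa\eps_L.
\]
As $L\to\infty$, $g^{\kappa,L}$ converges on $\Omega_\infty$ to the function
$g^\kappa$ defined with $\om_{\Delta^c}$ in place of $\om_{\La_L\setminus\Delta}$.
Letting then $t\to0$ from both sides, we get $\E_Pg=\E_Pg^\kappa$. Finally, since
$Z_\Delta<\infty$, $g^\kappa$ converges as $\kappa\to\infty$ to the mean of $g$
under $f_\Delta\Pi_\Delta$. This yields the DLR equation in $\Delta$. \qed

\section{Proof of Theorem \ref{thm:pair}}

Stability implies that $\phi$ is bounded below outside the origin. Enlarging
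$\psi$ on $[0,R]$, we assume that $\phi(x)\ge-\psi(|x|)$ for all $x\ne0$. Then
$\partial H_\Ln\ge-\Psi(\om_\Ln,\om_{\La_n^c})$, and
\[
\E_P\Psi(\om_\Ln,\om_{\La_n^c})\le\E_PN_0^2
\sum_{C_i\subset\Ln,\ C_j\not\subset\Ln}\psi(|i-j|-1)=o(|\Ln|)
\]
when $\E_PN_0^2<\infty$. So (i) follows from Theorem~\ref{thm:general}, and it
remains to prove the tail bound in (ii).

Put $U(k)=k^2$ if $H$ is superstable, and $U(k)=k\ln(1+k)$ otherwise. Define
\[
\rho_n=\frac{N_\Ln}{|\Ln|},\qquad r_n=\sup_{m\ge n}\rho_m,\qquad
u_n=\frac1{|\Ln|}\sum_{C_i\subset\Ln}U(N_i),
\]
\[
\Er_n=\frac1{|\Ln|}\inf_\theta\sum_{\{x,y\}\subset\om}
(\theta(x)-\theta(y))^2\,\psi(|x-y|).
\]
The infimum is over all $\theta:\R^d\to[0,\pi/2]$ equal to $\pi/2$ on $\Ln$ and
to $0$ outside $\La_{2n}$. The best $\theta$ may depend on $\om$.

\subsection{A thinning inequality}

\begin{lemma}\label{lem:thin}
There is $C_1$, depending only on $H$, with the following property. For every
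$P\in\G_H$ there is a random integer $n_*$ such that
$P(n_*>m)\le C_1e^{-m^d}$ for all $m$, and
\begin{equation}\label{rec}
u_n\le C_1(1+\rho_{2n}+\Er_n)\qquad\text{for all }n\ge n_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $\La=\La_{2n}$, $F(\xi)=\prod_i(1+N_i(\xi))^{N_i(\xi)/2}$ and
\[
\Phi_n(\om)=\sum_{\xi\subset\om_\La}F(\xi)\,
e^{H_\La(\om)-H_\La(\om\setminus\xi)}.
\]
For non-negative $F,F'$ the Poisson process satisfies
\[
\int\sum_{\xi\subset\eta}F(\xi)F'(\eta\setminus\xi)\,\Pi_\La(d\eta)
=e^{|\La|}\int F\,d\Pi_\La\int F'\,d\Pi_\La.
\]
Take $F'=e^{-H(\cdot|\om_{\La^c})}$. The DLR equation then gives
$\E_P\Phi_n\le e^{|\La|}\int Fd\Pi_\La=e^{c|\La|}$, where
$e^c=\sum_k(1+k)^{k/2}/k!<\infty$. Let $n_*$ be the least integer such that
$\ln\Phi_n\le(c+1)|\La_{2n}|$ for all $n\ge n_*$. Its tail bound follows from
Markov's inequality and a union bound.

Now fix $\om\in\Omega_\infty$ and $\theta$, and write $\theta_x=\theta(x)$. Let
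$\xi$ and $\xi'$ be random subsets of $\om$, containing each point $x$
independently with probability $1-\cos\theta_x$ and $\sin\theta_x$ respectively.
Both contain $\om_\Ln$ and are contained in $\om_\La$. A pair $\{x,y\}$ meets
$\xi$ with probability
\[
1-\cos\theta_x\cos\theta_y=\sin\theta_x\sin\theta_y
+\big(1-\cos(\theta_x-\theta_y)\big).
\]
The first term is the probability that the pair lies in $\xi'$. The second is
between $0$ and $(\theta_x-\theta_y)^2$. Averaging over $\xi$ and $\xi'$ only, we
get
\[
\E\big[H_\La(\om)-H_\La(\om\setminus\xi)\big]\ge\E H(\xi')-|z|N_\La
-\sum_{\{x,y\}\subset\om}(\theta_x-\theta_y)^2\psi(|x-y|).
\]
The logarithm of $\Phi_n$ is at least the average over $\xi$ of the logarithm of
its summand. In all cases $H(\xi')\ge-AN_\La$ and
$\ln F(\xi)\ge\frac12\sum_{C_i\subset\Ln}N_i\ln(1+N_i)$. In the superstable case
$H(\xi')\ge a\sum_{C_i\subset\Ln}N_i^2-AN_\La$. Hence, for a constant $a'>0$,
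\[
\ln\Phi_n\ge a'|\Ln|u_n-(A+|z|)N_\La-|\Ln|\Er_n,
\]
and \eqref{rec} follows.
\end{proof}

\subsection{The choice of the cut-off}

\begin{lemma}\label{lem:cut}
There are $C$ and $\eps_n\to0$ such that, for every $\om$:
\begin{enumerate}
\item[(a)] if $d\le3$, then $\Er_n\le Cr_{2n}^2$;
\item[(b)] if $U(k)=k^2$, then $\Er_n\le\eps_n(u_{4n}+r_{2n}^2)$.
\end{enumerate}
In both cases, for each $K$, the supremum of $\Er_n$ over the configurations with
$\sup_{m\ge2n}u_m\le K$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $r=r_{2n}$. Given a Borel set $G\subset[n,2n]$ with $|G|\ge n/2$, take
$\theta(x)=\frac\pi2|G\cap[|x|,\infty)|/|G|$. For $|x|\le|y|$,
\[
(\theta(x)-\theta(y))^2\le\frac{\pi^2}{n^2}\min(|x-y|,n)
\int_G\mathbf 1_{\{|x|\le t\le|y|\}}\,dt.
\]
Let $a_0=\psi(0)$ and $a_k=2^{kd}\psi(2^{k-1})$ for $k\ge1$. Then
$\sum_ka_k<\infty$. Sorting the pairs by the least $k\ge0$ with $|x-y|\le2^k$, we
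find
\[
\Er_n\le C\sum_{k\ge0}a_kb_k,\qquad
b_k=\frac{\min(2^k,n)}{2^{kd}\,n^{d+2}}\int_GX_k(t)\,dt,
\]
where $X_k(t)$ is the number of $(x,y)\in\om^2$ with $|x|\le t\le|y|$ and
$|x-y|\le2^k$.

If $2^k>n$, then $X_k(t)\le N_{\La_{3n}}N_{\La_{2^{k+2}}}$, so $b_k\le Cr^2$.
These terms contribute at most $Cr^2\sum_{2^k>n}a_k$. From now on $2^k\le n$. The
points counted by $X_k(t)$ then lie in $\La_{4n}$ and have norm in
$[t-2^k,t+2^k]$.

For (b), take $G=[n,2n]$. Each pair is counted for a set of $t$ of length at most
$2^k$. By the inequality $2N_iN_j\le N_i^2+N_j^2$, there are at most
$C2^{kd}n^du_{4n}$ pairs. So $b_k\le C(2^k/n)^2u_{4n}$, and dominated convergence
gives (b).

For (a), let $\mu$ be the image under $x\mapsto|x|$ of the counting measure of
$\om_{\La_{4n}}$. Its mass is at most $Crn^d$. By the Hardy--Littlewood maximal
inequality on $\R$, there is $G\subset[n,2n]$ with $|G|\ge3n/4$ such that
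\begin{equation}\label{good}
\mu([t-h,t+h])\le Crn^{d-1}h\qquad\text{for all }t\in G,\ h>0.
\end{equation}
For $t\in G$ we get $X_k(t)\le C4^kr^2n^{2d-2}$, so that
\begin{equation}\label{crit}
b_k\le Cr^2\,(2^k/n)^{3-d}.
\end{equation}
This proves (a).

Suppose now that $\sup_{m\ge2n}u_m\le K$, so that $r\le C(1+K)$. The last
assertion follows from (b) in that case, and from \eqref{crit} and dominated
convergence if $d\le2$. Let $d=3$. Call a cube $C_i\subset\La_{4n}$ heavy if
$N_i>n^2/\sqrt{\ln n}$. For large $n$, a heavy cube has
$U(N_i)\ge n^2\sqrt{\ln n}$, so there are at most $CKn/\sqrt{\ln n}$ of them. Let
$h_n=(\ln n)^{1/8}$. Remove from $G$ all $t$ within $h_n+1$ of $|i|$ for some
heavy $C_i$. For $n$ large, depending only on $K$, we still have $|G|\ge n/2$. If
$t\in G$ and $2^k\le h_n$, the points counted by $X_k(t)$ lie in cubes which are
not heavy. By \eqref{good},
\[
X_k(t)\le Cr2^kn^2\cdot\frac{8^kn^2}{\sqrt{\ln n}},\qquad\text{so}\qquad
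b_k\le\frac{Cr4^k}{\sqrt{\ln n}}\le Cr(\ln n)^{-1/4}.
\]
The terms with $2^k>h_n$ contribute at most $Cr^2\sum_{2^k>h_n}a_k$, which tends
to $0$.
\end{proof}

\subsection{Induction on scales}

Let $P\in\G_H$. Almost surely $n_*<\infty$ and, by the ergodic theorem,
$r_1<\infty$. Fix such an $\om$.

First, $(u_n)$ is bounded. For $d\le3$ this follows from \eqref{rec} and
Lemma~\ref{lem:cut}(a). In the superstable case, \eqref{rec} and
Lemma~\ref{lem:cut}(b) give $u_n\le B+\frac124^{-d}u_{4n}$ for large $n$, with
$B=B(\om)<\infty$. Since $u_m\le r_1^2|\La_m|$, iteration yields $u_n\le2B$ for
large $n$. The last assertion of Lemma~\ref{lem:cut} now shows that $\Er_n\to0$.

Since $U(k)/k\to\infty$, \eqref{rec} implies
\[
u_n\le C_2+\tfrac14u_{2n}+C_1\Er_n\qquad(n\ge n_*),
\]
with $C_2$ depending only on $H$. So $\limsup u_n\le\frac43C_2<K:=2C_2+2$. By
Lemma~\ref{lem:cut} there is a deterministic $n_0$ such that $C_1\Er_n\le1$
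whenever $n\ge n_0$ and $\sup_{m\ge2n}u_m\le K$. If $n\ge\max(n_0,n_*)$ and
$u_m\le K$ for all $m>n$, then $u_n\le C_2+K/4+1\le K$. By downward induction,
$u_n\le K$ for $n=\max(n_0,n_*)$. Therefore $N_0\le C\max(n_0,n_*)^d$, and the
tail bound on $n_*$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:counter}}

The idea is to inject a large conserved flux at one point of a box. The energy
forces this flux to be absorbed by many points. A branching tree shows that it
can be spread over the box at a cost proportional to the volume. In the
thermodynamic limit the source disappears, but the high density remains.

\subsection{Preliminaries}

Throughout this section $n\ge4$ is a power of $2$ and $M\ge2$ is an integer.
Constants do not depend on $n$ or $M$.

\begin{lemma}\label{lem:limit}
Let $H$ be finite valued with finite range. Let $\mu_n$ be laws on configurations
in $\Ln$ with $\sup_n\I(\mu_n,\Pi_\Ln)/|\Ln|<\infty$ and
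$\liminf_n\E_{\mu_n}N/|\Ln|\ge\rho$. Suppose that, for some fixed $r$, $\mu_n$
satisfies the DLR equation in every $\Delta\subset\Ln\setminus\La_r$. Then some
$P\in\G_H$ has $\rho(P)\ge\rho$.
\end{lemma}

\begin{proof}
By the compactness recalled in Section~3, a subsequence of $\mu_n^{\rm st}$
converges to some $P\in\PP$ with $\rho(P)\ge\rho$. Fix $\Delta$ and a bounded
local $g$. The mean $g_\Delta$ of $g$ under $f_\Delta\Pi_\Delta$ is again bounded
and local. With probability tending to one, the random shift puts the
$R$-neighbourhood of $\Delta$ inside one tile and away from the copy of $\La_r$.
For such shifts $g$ and $g_\Delta$ have the same conditional mean. Hence
$\E_Pg=\E_Pg_\Delta$.
\end{proof}

We shall take $\mu_n$ proportional to
$e^{-H^*}\mathbf 1_{\{\om\subset D\}}\Pi_\Ln$, where $H^*\ge0$ and
$D\subset\Ln$ agree with $H$ and $\Ln$ away from the origin. Let $\mathcal T$ be
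the event that disjoint sets $B_j\subset D$ contain exactly $m_j$ points each and
that there are no other points. The quantity
$\I(\mu_n,\Pi_\Ln)+\E_{\mu_n}H^*$ is minus the logarithm of the normalizing
constant, so
\begin{equation}\label{trial}
\I(\mu_n,\Pi_\Ln)+\E_{\mu_n}H^*\le\sup_{\mathcal T}H^*+|\Ln|
+\sum_j\big(\ln m_j!-m_j\ln|B_j|\big).
\end{equation}

Our events $\mathcal T$ are built on the classical {\bf H-tree}. Let
$e_1,\dots,e_d$ be the standard basis, $d\ge2$. Cut the box $(-n,n)^d$ into two
halves perpendicularly to $e_1$, and join its centre to their centres. Repeat in
each half with $e_2$, and continue cyclically through the directions until the
boxes are cubes of side $2$. The centres of these cubes are the $n^d$ leaves.

The part of the figure issued from the centre of a box meets the cutting
hyperplane of that box only at the centre, while the segment arriving there lies
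in this hyperplane. So the figure is a tree embedded in $\Z^d$. We orient its
unit edges away from $0$. Each edge $w$ has $L_w$ leaves among its descendants,
where $L_w$ is a power of $2$. There are $n^d2^{-l}$ boxes with $2^l$ leaves, and
their sides are at most $C2^{l/d}$. Thus
\begin{equation}\label{count}
\#\{w:L_w=2^l\}\le Cn^d\,2^{-l(1-1/d)}.
\end{equation}

\subsection{The pair potential}

A {\bf wire} is a directed edge $(i,i\pm e_j)$ of $\Z^d$. A {\bf node} at the
site $i$ consists of one wire ending at $i$ and of one or two wires starting at
$i$. A node $\nu$ is {\bf linked} to each of its wires $w$. The link has sign
$\sigma=-1$ if $w$ is the incoming wire, and $\sigma=+1$ otherwise. It also has a
weight $\beta$. For a node with one outgoing wire, both weights are $1$. For a
node with two, the incoming weight is $\beta_0=(2/(1+2^{-1/3}))^{1/2}$ and the
outgoing weights are $2^{-2/3}\beta_0$. At every node,
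\begin{equation}\label{weights}
\sum_w\beta^2=2,\qquad\sum_w\sigma\beta^{3/2}=0.
\end{equation}

Wires and nodes are the vertices of a graph whose edges are the links.
Translations by $2\Z^d$ act on the vertices with finitely many orbits, which we
call {\bf classes}. Adjacent sites differ modulo $2\Z^d$, so a vertex and its
neighbours all belong to different classes.

Give each vertex $v$ a position $p(v)\in\R^d$ within $1/2$ of its site (of its
starting site for a wire). Do this equivariantly under $2\Z^d$, and in such a way
that $1$ and the coordinates of the positions of class representatives are
linearly independent over $\mathbb Q$. Let $\mathcal D$ be the set of all
differences $p(v')-p(v)$. If $v,v'$ have classes $a,b$, we give $p(v')-p(v)$ the
{\bf charge} $\mathbf 1_b-\mathbf 1_a$, an integer vector indexed by the classes.
By independence, the charge is well defined and extends additively to sums of
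elements of $\mathcal D$. When $a\ne b$, the difference determines the pair
$(v,v')$ up to translation.

Let $\mathcal A$ be obtained from $\mathcal D$ by removing $0$ and the
differences between two nodes at the same site. A {\bf link vector} is the
difference between two linked vertices. It belongs to $\mathcal A$, has norm at
most $2$, and has a well defined weight. The sums of four elements of
$\mathcal D$ form finitely many cosets of $2\Z^d$. We may thus fix
$\delta\in(0,1/4)$ such that every non-zero sum of this kind has norm greater
than $4\delta$. Define
\[
\phi_0(x)=\begin{cases}
-\beta&\text{if $x$ is within $\delta$ of a link vector of weight $\beta$},\\
0&\text{if $x$ is within $\delta$ of another element of $\mathcal A$,
or $|x|>7$},\\
2&\text{otherwise.}
\end{cases}
\]
In particular $\phi_0(0)=2$. Choose an even, smooth, compactly supported
$\phi\ge\phi_0$ which equals $\phi_0$ within $\delta/2$ of
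$\mathcal A\cup\{0\}$. Let $H$ be given by \eqref{pair} with $z=1$. For a
finitely supported family of masses $m_x\ge0$, put
\[
q(m)=\sum_{x,y}\phi_0(x-y)\,m_xm_y,
\]
diagonal included. Identifying $\om$ with unit masses, we have
$H(\om)\ge q(\om)/2$.

To define the source, add to the H-tree the two wires $w_0=(-2e_2,-e_2)$ and
$(-e_2,0)$, with $L_w=n^d$. Every site of the tree other than $-2e_2$ and the
leaves now determines one node. Let $\nu_1$ be the node at $-e_2$, and put
$x_0=p(w_0)$, $x_1=p(\nu_1)$ and $s=Mn^{2d/3}$. Set
\[
D=\{x\in\Ln:\phi_0(x-x_0)=0\}\cup B(x_1,\delta),\qquad
H^*=H-sN_{B(x_1,\delta)}+s^2/2.
\]
For $\om\subset D$, let $\om^*$ be $\om$ together with a mass $s$ at $x_0$.
Expanding $q$ gives
\begin{equation}\label{star}
H^*(\om)\ge\tfrac12\big(q(\om^*)-s^2\big).
\end{equation}

\subsection{Stability and the flux inequality}

\begin{lemma}\label{lem:flux}
We have $H\ge0$. For $\om\subset D$ we have $H^*(\om)\ge0$ and
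\[
s^3\le14\,(N(\om)+s)\,H^*(\om).
\]
\end{lemma}

\begin{proof}
We treat $m=\om$ and $m=\om^*$ together.

{\it Reduction.} Suppose that two distinct points $x,y$ of the support satisfy
$\phi_0(x-y)=2$. Then $q$ is affine along transfers of mass between them, so one
can move all their mass to one of the two without increasing $q$. This never
involves the source $x_0$, by the definition of $D$. Repeating, we may assume
that $\phi_0(x-y)<2$ for all distinct points of the support $X$. The total mass
is unchanged.

For $x,y\in X$ with $|x-y|\le7$, let $[y-x]$ be the element of $\mathcal D$
within $\delta$ of $y-x$. It lies in $\mathcal A$ unless $x=y$. Call $(x,y)$ a
{\bf bond} if $\phi_0(y-x)<0$. By the choice of $\delta$, the map $[\,\cdot\,]$
is additive along paths of at most three bonds.

{\it Labelling.} A bond $(x,y)$ has $[y-x]=p(v')-p(v)$ for some linked $v,v'$.
Call the pair $(a,b)$ of their classes its colour. Then $a\ne b$, the colour of
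$(y,x)$ is $(b,a)$, and the colour determines $[y-x]$. Two different bonds
$(x,y)$ and $(x,y')$ therefore have different colours $(a,b)$ and $(a',b')$. The
charge $\mathbf 1_b-\mathbf 1_a-\mathbf 1_{b'}+\mathbf 1_{a'}$ of $[y-y']$ must
be that of an element of $\mathcal D$, which forces $a=a'$ or $b=b'$. It follows
that if $x$ has at least two bonds, then their colours either all share the first
entry or all share the second. We call $x$ positive in the first case and
negative in the second.

A positive point $x$ cannot be bonded to a negative point $y$. Otherwise, let
$(x,y)$ have colour $(a,b)$. There would be bonds $(x,x')$ of colour $(a,c)$ and
$(y,y')$ of colour $(c',a)$, with $c,c'\notin\{a,b\}$. Then $[y'-x']$ would have
charge $\mathbf 1_a+\mathbf 1_b-\mathbf 1_c-\mathbf 1_{c'}$, which is impossible
in $\mathcal D$.

In a connected component of the bond graph, the points with at least two bonds
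form a connected set, so they have a common sign $\epsilon$. Take $\epsilon=+1$
if there are none. Label each point $x$ by the first entry of the colours of its
bonds $(x,y)$ if $\epsilon=+1$, and by the second entry if $\epsilon=-1$. Label
isolated points by any class of wires. For every bond $(x,y)$ we now have
$\epsilon[y-x]=p(v')-p(v)$, where $v,v'$ are linked and their classes are the
labels of $x$ and $y$.

Each point of $X$ is thus a wire or a node, each bond has a weight and a sign,
and the bonds at a point correspond injectively to links at a vertex of its
class. A wire has at most one bond at each of its two ends, because differences
between nodes at the same site are not in $\mathcal A$.

{\it Sum of squares.} Complete the graph with new vertices of mass zero. Add one
for each missing wire of a node of $X$, with the weight and sign of the missing
link. Add one at each free end of a wire of $X$, with weight $1$ and the sign
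corresponding to that end. Each wire of $X$ now has exactly two bonds, of
opposite signs. Summing over all bonds between a wire $w$ and a node $\nu$,
\eqref{weights} gives
\begin{equation}\label{squares}
q(m)=\sum(m_w-\beta m_\nu)^2,\qquad
\sum\sigma\big(m_w^{3/2}-(\beta m_\nu)^{3/2}\big)=0.
\end{equation}
The first identity proves that $H\ge0$.

Now let $m$ come from $\om^*$. Before completion, $x_0$ has at most one bond, and
this bond goes to a point of $B(x_1,\delta)$. So $x_0$ is labelled either as a
wire or by the class of $\nu_1$, whose two weights are $1$. In both cases it is
joined to a new vertex by a bond of weight $1$. This bond contributes $s^2$ to
the first sum in \eqref{squares} and $\pm s^{3/2}$ to the second. Hence
$q(m)\ge s^2$. Writing $\sum'$ for the sum over the other bonds,
\[
s^{3/2}\le\tfrac32{\sum}'(m_w+\beta m_\nu)^{1/2}\,|m_w-\beta m_\nu|
\le\tfrac32\big(3(N+s)\big)^{1/2}\big(q(m)-s^2\big)^{1/2}.
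\]
Here we used the Cauchy--Schwarz inequality and the fact that the weights at a
node sum to less than $3$. We conclude with \eqref{star}.
\end{proof}

\subsection{Proof of (i)}

Give each wire $w$ of the tree the mass $ML_w^{2/3}$, so that $w_0$ has mass $s$.
Give each node the mass of its incoming wire divided by the incoming weight. Then
$m_w=\beta m_\nu$ on every link of the tree. Round all masses except that of
$w_0$ up to integers. Let $\mathcal T$ be the event that $B(p(v),\delta/4)$
contains exactly $m_v$ points for every vertex $v\ne w_0$ of the tree, and that
there are no other points.

The tree has at most one node at each site, so differences between its vertices
lie in $\mathcal A$. Also $\nu_1$ is its only vertex linked to $w_0$. Hence the
balls are disjoint and lie in $D$, and \eqref{star} is an equality on
$\mathcal T$. In the first formula of \eqref{squares}, each link of the tree
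contributes at most $4$, each leaf contributes $M^2$, and the free end of $w_0$
contributes $s^2$. By \eqref{count} the tree has at most $Cn^d$ links, so
$H^*\le CM^2n^d$ on $\mathcal T$. Again by \eqref{count}, the sum in
\eqref{trial} is at most
\[
CM^2n^d\sum_{l\ge0}(l+1)\,2^{2l/3}\,2^{-l(1-1/d)}.
\]
This series converges precisely when $d>3$. So for $d\ge4$,
\[
\I(\mu_n,\Pi_\Ln)+\E_{\mu_n}H^*\le CM^2n^d,
\]
and both terms on the left are non-negative. Lemma~\ref{lem:flux} and the
Cauchy--Schwarz inequality give
\[
M^3n^{2d}=s^3\le14\,(\E_{\mu_n}N+s)\,\E_{\mu_n}H^*
\le CM^2n^d\,(\E_{\mu_n}N+s).
\]
Since $s=o(n^d)$, we obtain $\liminf_n\E_{\mu_n}N/|\Ln|\ge M/C$. The source and
the restriction to $D$ only affect $\La_{10}$. By Lemma~\ref{lem:limit}, there is
$P\in\G_H$ with $\rho(P)\ge M/C$. The potential does not depend on $M$, so (i) is
proved.

\subsection{Proof of (ii)}

Let $h(y)=\prod_j(1-|y_j|)_+$. This function is Lipschitz, has integral one, and
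its integer translates sum to one. For a small $\kappa>0$, choose disjoint balls
\[
B_{u,f}=B(b_{u,f},\kappa f^{-2})\subset[1/4,1/3]^d,\qquad
u\in\{\pm e_1,\dots,\pm e_d\},\quad f=1,2,\dots
\]
For a finite configuration $\om$ define
\[
V_\om(y)=\sum_{u,f}\ \sum_{x,x'\in\om:\ x'-x\in B_{u,f}}
f\big(h(y-x)-h(y-x+u)\big),
\]
\[
H(\om)=\int_{\R^d}\big(V_\om(y)-N_{y+\La_2}(\om)\big)_+^2\,dy.
\]
The integrand depends only on the points within distance $3$ of $y$. So $H$ is a
finite, non-negative energy function with finite range.

Let $D=\Ln$ and $s=Mn^d$, and define $H^*$ like $H$ with $V_\om+sh$ in place of
$V_\om$. Then $H^*-H$ depends only on $\om_{\La_5}$. Since $\int V_\om=0$, the
Cauchy--Schwarz inequality gives, for $\om\subset\Ln$,
\begin{equation}\label{flux2}
s\le4^dN+\big(|\La_{n+3}|\,H^*\big)^{1/2}.
\end{equation}

Take the H-tree without the two added wires. For each edge $w=(i-u,i)$, let
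$f=ML_w$, and require one point within $\kappa f^{-2}/2$ of $i$ and one within
$\kappa f^{-2}/2$ of $i+b_{u,f}$. For each leaf $i$, require also $M$ points
within $1/100$ of $i+e_1/2$. Let $\mathcal T$ be the event that these are all the
points. Inspecting the first two coordinates modulo $1$, we see that only the
pairs attached to edges contribute to $V_\om$. The flux is conserved at each
inner site of the tree, so on $\mathcal T$
\[
V_\om(y)+sh(y)=M\sum_{i\text{ leaf}}h(y-i)+O(1),
\]
uniformly in $y$, $n$ and $M$. The first term on the right is at most
$N_{y+\La_2}$. Hence $H^*\le Cn^d$ on $\mathcal T$.

By \eqref{count} and $d\ge2$, the right side of \eqref{trial} is at most
$CM\ln M\,n^d$. Taking expectations in \eqref{flux2}, we get
\[
\E_{\mu_n}N\ge4^{-d}\big(M-C\sqrt{M\ln M}\big)\,n^d.
\]
Since $M$ is arbitrary, Lemma~\ref{lem:limit} completes the proof. \qed

\end{document}
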